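# Interaction-independent lifetime of a Rydberg-dressed extended Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rydberg dressing gives itinerant atoms extended-range interactions at the cost of atom loss. In the stroboscopic realization of the extended Bose-Hubbard model (eBHM), the lifetime $\tau$ falls as $1/V$ with the interaction strength, and the best known schemes reach $V\tau\sim\Omega/\Gamma$, with $\Omega$ the Rabi frequency and $\Gamma$ the Rydberg decay rate. Here, we show theoretically that this trade-off can be removed for the density-ordered states of the model. Dressing near a pair resonance, at a detuning matched to the many-body state, gives $\tau\to\Omega/(4J\Gamma)$ at half filling, with $J$ the tunneling energy. A zero-mean modulation of the pair interaction makes the resonance frequency independent of the interatomic distance. Finally, we prove that the constant $1/4$ is optimal for strong interactions among all global drives with nearest-neighbor Rydberg interactions, and that periodic blockade pulses cannot reach this scaling.

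---

Interactions between neighboring lattice sites stabilize bound pairs, constrained dynamics and quantum solids, which can now be imaged atom by atom [1,2]. Rydberg dressing provides such interactions under optical control [3], but every admixed Rydberg excitation can decay. Stroboscopic dressing and fast removal of contaminant states have suppressed the resulting collective losses [4,5]. Using the former, Weckesser *et al.* realized a one-dimensional eBHM with $V/J\simeq 6$–$10$ and lifetimes above 100 ms [1].

The remaining limit is single-atom scattering. At admixture $\beta$, weak dressing gives $V\tau=\beta\Omega/\Gamma$ [1,6], with $\beta\le1/6$ in Ref. [1]. Dressing near a two-atom resonance removes the small factor $\beta$ [7–9]. Optimizing the sum of single-atom and pair scattering then gives $V\tau=\Omega/(2\Gamma)$, times an overlap factor [8]. Optimized blockade gates lead to the same scale [10,11]. In all these cases, stronger interactions shorten the lifetime.

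In this work, we use the fact that strongly repelling atoms are rarely neighbors, so that loss can be shifted from isolated atoms onto pairs. First, we show that this yields a two-body eBHM whose lifetime does not fall with $V$. Second, we remove the dependence of the required resonance on distance. Finally, we derive matching lower bounds on the loss. All results are analytical, and their proofs are in the Supplementary Information (SI).

### Model and protocol

We consider $N$ hard-core atoms on a ring of $L$ sites and set $\hbar=1$. The target Hamiltonian is

$$H_{\rm eBHM}=H_J+VN_b,\qquad N_b=\sum_j n_jn_{j+1},\qquad V>0,\tag{1}$$

where $H_J$ moves an atom to an empty neighboring site with amplitude $-J$. Each atom has a ground state $|g\rangle$ and a Rydberg state $|r\rangle$. We write $m_j$ for the Rydberg projector and $N_r=\sum_jm_j$. Rydberg atoms may tunnel with any amplitude up to $J$. The physical Hamiltonian is

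$$H=H_J+\frac{\Omega f}{2}\sum_j\sigma^x_j+\Delta N_r+B(t)\sum_jm_jm_{j+1}.\tag{2}$$

As in Ref. [1], we count loss to first order in $\Gamma$. The loss rate per atom is $\gamma=1/\tau=\Gamma\,\overline{\langle N_r\rangle}/N$, where the bar is a time average over the unitary evolution.

The laser is on for a time $t_p=DT$ in each period $T$. Its envelope $0\le f(s)\le1$, with $s\in[0,1]$, is smooth and vanishes with all derivatives at both ends. We define $w_k=\int_0^1f^k\,ds$ and $\kappa=w_2/w_4$. Flat-topped pulses bring $\kappa$ arbitrarily close to 1.

The pair shift may be static or modulated at a frequency $\nu$:

$$B(t)=\nu\,\theta'(\vartheta),\qquad \vartheta=\vartheta_0+\nu t,\qquad \theta(\vartheta+2\pi)-\theta(\vartheta)\in2\pi\mathbb Z,\tag{3}$$

with $\theta$ Lipschitz. The modulation runs freely, so norms and expectation values include an average over $\vartheta_0$. Its strength enters through

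$$\alpha=|c|>0,\qquad c=\frac1{2\pi}\int_0^{2\pi}e^{i(\theta-\vartheta)}d\vartheta .$$

A static shift $B=\nu$ corresponds to $\theta=\vartheta$ and $\alpha=1$.

We set $\Delta=-(\nu+\delta)/2$, which places an excited pair at a distance $\delta>0$ below resonance. The single-atom admixture is $b=\Omega/(2|\Delta|)$, and the duty cycle is chosen such that

$$V=Dw_4\,\frac{\alpha^2\Omega^2b^2}{\delta}.\tag{4}$$

### Interaction-independent lifetime

**Result 1.** *Fix $L$, $N$, $V/J$, $Jt$, $\delta/\Omega$, $f$ and $\theta$, and let $\epsilon=(J/\Omega)^{1/5}\to0$. Choose $b=\epsilon$ and divide $t$ into $\lceil\epsilon^{-1/2}\rceil$ periods. For every initial state without Rydberg excitations, Eq. (2) reproduces the evolution under Eq. (1) up to a global phase and a norm error $O(\epsilon^{1/2})$. The loss rate is*

$$\gamma=\Gamma V\left(\frac{\kappa\,\delta}{\alpha^2\Omega^2}+\frac{2\rho}{\delta}\right)\left[1+O(\epsilon^{1/2})\right],\tag{5}$$

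*where $\rho=\overline{\langle N_b\rangle}/N$ is the pair density under Eq. (1).*

The first term comes from all atoms and the second only from pairs. Their two-atom forms are known from resonant dressing [7,8]. Result 1 shows that they add up in the itinerant chain, and that multi-body interactions vanish in the limit.

Giving the two terms equal weight leads to the detuning $\delta=\alpha\Omega$ of Ref. [8]. The state of interest weights them very differently, and the optimum is

$$\delta=\alpha\Omega\sqrt{2\rho/\kappa},\qquad\gamma=2\sqrt{2\kappa\rho}\;\frac{\Gamma V}{\alpha\Omega}.\tag{6}$$

The loss therefore depends on $V\sqrt\rho$, which stays bounded as $V$ grows.

In the half-filled ground state at $V\gg J$, we have $\rho\simeq2J^2/V^2$ (SI, Sec. II). This gives

$$\boxed{\;\tau\simeq\frac{\alpha}{\sqrt\kappa}\,\frac{\Omega}{4J\Gamma}\;}\tag{7}$$

which is independent of $V$. The figure of merit $V\tau$ exceeds $\Omega/\Gamma$ by the unbounded factor $\alpha V/(4J\sqrt\kappa)$.

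The effect persists out of equilibrium. At half filling, every state with $\langle H_{\rm eBHM}\rangle\le0$ satisfies

$$\langle N_b\rangle\le16NJ^2/V^2\tag{8}$$

for all $V$, all system sizes and all times. This includes the quench from a charge-density wave. Choosing $\delta$ for this value of $\rho$ gives, to leading order in $\epsilon$, $\gamma\le8\sqrt{2\kappa}\,J\Gamma/(\alpha\Omega)$ for all such states.

### A distance-independent pair resonance

A static resonance requires $B$ to be defined to better than $\delta$. This is hard to achieve on a steep pair potential, and earlier work therefore used molecular potential wells [7–9]. Modulating the laser does not help, because the resonance condition still contains $B$ [12].

We instead modulate the interaction itself with zero mean. If $B(t)$ is a distance-dependent amplitude times a zero-mean waveform, Eq. (3) holds at every distance. The modulation then sets the resonance frequency, and the distance enters only through $\alpha$.

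For $B=x\nu\cos\vartheta$, one has $\alpha=|\mathcal J_1(x)|$, with $\mathcal J_1$ the Bessel function. Its maximum is 0.58, and it remains above 0.52 for $1.3\le x\le2.4$. A spread of $\pm30\%$ in the pair shift thus changes $V$ by about 20% and leaves $\delta$ unchanged.

Alternatively, one can hold $B=x\nu$ for most of the cycle and undo the accumulated phase in a short reversed interval. Then $\alpha\to|\sin\pi(x-1)|/|\pi(x-1)|$, which equals 1 at the nominal distance $x=1$.

### Limits on other dressing schemes

We now allow any number of ground and Rydberg levels, with $\Gamma$ the smallest Rydberg decay rate. The Hamiltonian is

$$H(t)=H_J+\sum_jh_j(t)+\sum_jU_{j,j+1}(t).\tag{9}$$

The single-atom term $h(t)$ is the same on every site. Its block coupling ground and Rydberg levels has norm at most $\Omega/2$, and its other blocks are arbitrary. The interaction $U_{j,j+1}(t)$ is any Hermitian operator supported on states with both atoms in Rydberg levels. All ground levels tunnel with amplitude $-J$, and each bond term of $H_J$ has norm at most $J$. This class includes multi-color drives, microwave dressing and Förster resonances.

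**Result 2.** *Consider a pulse on frozen atoms that returns an isolated atom and an isolated pair to their initial ground state, with interaction phase $\varphi$. Let $T_1$ and $T_2$ be the integrated Rydberg populations per atom in the two cases. Then*

$$2|\sin(\varphi/2)|\le\Omega\sqrt{T_1T_2}.\tag{10}$$

*Under perfect blockade, also $2|\sin(\varphi/2)|\le\Omega T_1/\sqrt2$.*

The proof adapts the overlap argument that Zhao *et al.* used for a two-level blockade controlled-$Z$ gate [11]. Unlike bounds of order $\Gamma/B$ [13], Eq. (10) holds for arbitrarily strong interactions.

Repeating such a pulse gives $V=\varphi/T$, with $0<\varphi\le\pi$. Let $N_1$ and $N_2$ be the mean numbers of isolated atoms and isolated pairs. Since $\gamma N\ge\Gamma(N_1T_1+2N_2T_2)/T$, Eq. (10) implies

$$\gamma\ge\frac{2\sqrt{2N_1N_2}}{N}\,\frac{\sin(\varphi/2)}{\varphi/2}\,\frac{\Gamma V}{\Omega}.\tag{11}$$

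For small $\varphi$, with $N_1\simeq N$ and $N_2\simeq\rho N$, this matches Eq. (6) at $\alpha=\kappa=1$, at any filling.

Under perfect blockade, $\sin(\varphi/2)\ge\varphi/\pi$ gives instead

$$V\tau\le\frac{\pi}{2\sqrt2}\,\frac N{N_1}\,\frac\Omega\Gamma .\tag{12}$$

No shaping of a repeated blockade pulse can therefore avoid $\tau\lesssim\Omega/(\Gamma V)$.

The last result does not assume pulses, weak dressing, two-body interactions or any effective Hamiltonian.

**Result 3.** *Let $L=2N\ge8$. If an evolution under Eq. (9) keeps $\langle N_b\rangle\le\rho_*N$ throughout a time $t$, then*

$$\gamma\ge\frac{4J\Gamma}{\Omega}\left[1-154\sqrt{\rho_*+4J/\Omega}-\frac{\sqrt{2\rho_*}}{Jt}\right].\tag{13}$$

Physically, tunneling constantly pushes the atoms of a density wave together. The laser can only counter this through its coupling to Rydberg amplitude.

The bound is uniform in $L$. The constant 154 is crude, so Eq. (11) is the more useful bound at moderate $V/J$. Taking $J/\Omega\to0$ and then $V/J\to\infty$, the bracket tends to 1. Results 1 and 3 thus identify $\Omega/(4J\Gamma)$ as the optimal lifetime of the strongly interacting half-filled chain.

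### Discussion and conclusion

The table compares leading-order lifetimes in the half-filled ground state at equal $\Omega$ and $\Gamma$, with $\kappa\to1$.

| Scheme | $V\tau$ in units of $\Omega/\Gamma$ | $\tau$ at $V=10J$ in units of $\Omega/(J\Gamma)$ |
|---|---|---|
| Weak dressing, $\beta=1/6$ [1] | $1/6$ | 0.017 |
| Resonant dressing at $\delta=\Omega$ [8], unit overlap, from Eq. (5) | $\simeq1$ | 0.10 |
| Any repeated blockade pulse, Eq. (12) | $\le1.12\,N/N_1$ | $\le0.12$ |
| This work, sinusoidal modulation | $0.58\,V/(4J)$ | 0.15 |
| This work, $\alpha=1$ | $V/(4J)$ | 0.25 |

At $V=10J$, the optimum is 15 times the ideal lifetime of the scheme in Ref. [1] and about twice the ceiling for blockade pulses. Both ratios grow linearly with $V/J$.

As an illustration, take $\Omega=2\pi\times20$ MHz and $J=2\pi\times11.6$ Hz from Ref. [1], with $V=10J$, $\nu=2\pi\times1$ GHz and $\alpha=1$. Equations (4) and (6) give $\delta\simeq2\pi\times4$ MHz and $D\simeq1/340$. A period of 300 µs then requires pulses of about 0.9 µs, similar to those already in use.

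These conclusions have four limitations.

- Result 1 is asymptotic at fixed $L$. We have not evaluated its error constants, so the numbers above are leading-order estimates.
- We have not designed the modulation for a specific atom. Reversing the sign of Rydberg interactions has been proposed and demonstrated [14], but here it must occur at the much higher frequency $\nu$.
- A modulated long-range tail makes more distant pairs resonant too. For the optimal sinusoid, next-nearest neighbors add about $6\times10^{-4}$ to $\rho$ for an $R^{-6}$ potential, and $0.04$ for an $R^{-3}$ potential. Equation (7) holds only while $2J^2/V^2$ exceeds this contribution.
- Avalanche losses and higher lattice bands are outside the model. The dark times used against avalanches in Ref. [1] remain available.

In conclusion, the loss needed to maintain density order is set by the tunneling that the interaction must oppose. Since Result 1 holds on any finite graph, the same approach applies to ladders and two-dimensional lattices, where the optimal constants remain open.

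---

## Supplementary Information

## I. Dressed interaction and loss

In this section, we prove Result 1. Implied constants may depend on the quantities held fixed there, and energies inside $O(\cdot)$ are in units of $\Omega$.

### A. Floquet representation

We first omit tunneling and fix an occupation pattern with $N$ atoms and $A$ adjacent pairs. With $M=\sum_jm_jm_{j+1}$, the unitary $e^{i\theta M}$ removes the interaction from Eq. (2). The drive becomes $uX(\vartheta)$, where

$$u=\Omega f/2,\qquad X=e^{i\theta M}\sum_j\sigma_j^x\,e^{-i\theta M}.$$

By Eq. (3), $X$ is $2\pi$-periodic in $\vartheta$, and $\|X\|\le N$.

Following Ref. [15], we treat $\vartheta$ as a coordinate with integer momentum $k=-i\partial_\vartheta$. The evolution for all $\vartheta_0$ is then generated by

$$\mathcal F(u)=\mathcal F_0+uX,\qquad \mathcal F_0=\nu k+\Delta N_r=\frac\nu2Q-\frac\delta2N_r,\qquad Q=2k-N_r.$$

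The norm in this space is the root mean square over $\vartheta_0$. The spectrum of $\mathcal F$ is discrete. The initial state $|0\rangle$ has $N_r=k=0$.

We split the orthogonal complement of $|0\rangle$ into two subspaces:

- On $P$, defined by $Q=0$ and $N_r\ge2$, we have $\mathcal F_0\le-\delta$.
- On $R$, defined by $Q\ne0$, we have $|\mathcal F_0|\ge(\nu-N\delta)/2$, which is of order $\Omega/b$.

Because $X$ changes $N_r$ by one, it changes $Q$ by an odd integer. It therefore maps the $Q=0$ subspace into $R$.

### B. Dressed eigenstate

Let $\psi=c_0|0\rangle+\psi_P+\psi_R$ be a normalized eigenvector with $|E|\le\delta/2$, and let $|1\rangle=X|0\rangle$. The state $|1\rangle$ has one excitation, $k=0$, energy $\Delta$ and squared norm $N$. The eigenvalue equation reads

$$\psi_R=u(E-\mathcal F_0)^{-1}RX\psi,\qquad\psi_P=u(E-\mathcal F_0)^{-1}PX\psi_R,\qquad Ec_0=u\langle1|\psi_R\rangle.\tag{S1}$$

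These relations give, in turn, $\psi_R=O(b)$, $\psi_P=O(b)$ and $E=O(b)$. Two orthogonal vectors cannot both be this close to $|0\rangle$, so there is at most one such eigenvector. There is exactly one, because the eigenvalue starting at $E=0$ for $u=0$ is continuous in $u$ and cannot reach $\pm\delta/2$. For small $b$, its gap is at least $\delta/4$.

We now set $c_0=1$, which changes the norm by $O(b^2)$, and write

$$X|1\rangle=N|0\rangle+2|2\rangle+|2'\rangle,\qquad|2\rangle=c\sum_{\rm adjacent\ pairs}|r_jr_{j+1};k=1\rangle.$$

Here $|2\rangle\in P$ has energy $-\delta$ and squared norm $\alpha^2A$. The remainder $|2'\rangle\in R$ has two excitations and is orthogonal to $|1\rangle$. Inserting the estimates above into Eq. (S1) yields

$$\psi_R=-\frac u\Delta|1\rangle+O(b^2),\qquad\psi_P=-\frac{2u^2}{\Delta\delta}|2\rangle+O(b^2).$$

Projecting the eigenvalue equation on $|1\rangle$ gives

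$$(E-\Delta)\langle1|\psi\rangle=u\left[N-\frac{4u^2\alpha^2A}{\Delta\delta}+O(b^2)\right].$$

Using $E=u\langle1|\psi\rangle$ and $(E-\Delta)^{-1}=-1/\Delta+O(b^3)$, we obtain

$$E=-\frac{Nu^2}{\Delta}+f^4\,\frac{\alpha^2\Omega^2b^2}{\delta}A+O(b^3),\tag{S2}$$

$$\langle N_r\rangle=f^2b^2N+2f^4\,\frac{\alpha^2\Omega^2b^2}{\delta^2}A+O(b^3).\tag{S3}$$

The argument does not use the geometry of the lattice. If each pair of sites has its own $\theta_{ij}$ obeying Eq. (3), then $\alpha^2A$ is replaced by the sum of $\alpha_{ij}^2$ over occupied pairs. This gives the statements on distance variations and tails in the main text.

### C. Stroboscopic evolution

We use the adiabatic theorem in the following form [16]. Let $\mathcal F(s)$ be self-adjoint, with $\mathcal F(s)-\mathcal F(0)$ bounded and smooth, and let $E(s)$ be a simple eigenvalue with a uniform gap.

1. A state starting in the eigenvector stays within $O(1/t_p)$ of the parallel-transported eigenvector times $\exp(-it_p\int E\,ds)$.
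2. If all derivatives of $\mathcal F$ vanish at both ends, the final component orthogonal to the eigenvector is $O(t_p^{-\ell})$ for every $\ell$.

The constants depend only on the gap and on the norms of the derivatives, so they are uniform in $\nu$. There is no geometric phase here, because $u$ retraces its path.

The choices in Result 1 and Eq. (4) imply

$$JT\sim\epsilon^{1/2},\qquad D\sim\epsilon^3,\qquad\Omega t_p\sim\epsilon^{-3/2}.$$

We define a reference evolution in which tunneling is switched off during the pulses, and the component orthogonal to $|0\rangle$ is discarded after each pulse. By Duhamel's formula, the first change alters the state by at most $\|H_J\|Dt=O(\epsilon^3)$. The second alters it by less than any power of $\epsilon$. The true state is thus always within $O(\epsilon^3)$ of the reference state.

By Eqs. (S2) and (4), each reference pulse acts as $e^{-iVTN_b}+O(\epsilon^{3/2})$, up to a phase depending only on $N$. One period therefore equals $e^{-iH_{\rm eBHM}T}+O(\epsilon)$, where the leading error is the Trotter term of order $(JT)^2$. Summing over the periods gives the norm error $O(\epsilon^{1/2})$.

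For the loss, the reference state has no Rydberg component between pulses, so there $\langle N_r\rangle=O(\epsilon^6)$. During a pulse, the state is within $O(\epsilon^{3/2})$ of a superposition of dressed eigenvectors. These belong to orthogonal occupation patterns and have Rydberg amplitudes $O(\epsilon)$. Hence Eq. (S3) holds with $A$ replaced by $\langle N_b\rangle$, up to $O(\epsilon^{5/2})$.

The average of $\langle N_b\rangle$ over the pulses equals $\rho N+O(\epsilon^{1/2})$. Therefore

$$\frac{\overline{\langle N_r\rangle}}N=Db^2\left[w_2+2w_4\frac{\alpha^2\Omega^2}{\delta^2}\rho+O(\epsilon^{1/2})\right]+O(\epsilon^6).$$

Equation (4) gives $Db^2=V\delta/(w_4\alpha^2\Omega^2)\sim\epsilon^5$, and Eq. (5) follows. ∎

## II. Pair density at half filling

Let $L=2N\ge8$. At $V\gg J$, the ground state is a period-two density wave, or a superposition of its two translates. To first order, it acquires an amplitude $J/V$ on each of the $2N$ configurations reached by one hop. Each of these contains one pair, so $\rho=(2J^2/V^2)[1+o(1)]$ as $V/J\to\infty$.

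To prove Eq. (8), we use a cluster bound [17]. Let $e_j=1$ if sites $j$ and $j+1$ have equal occupation, and $e_j=0$ otherwise. At half filling, $\sum_je_j=2N_b$. For any $V'>0$,

$$H_J+V'N_b=\frac12\sum_j\left[t_j+t_{j+1}+\frac{V'}2(e_j+e_{j+1})\right],$$

where $t_j$ is the tunneling term on bond $j$.

Each bracket acts on three sites. Its only negative eigenvalues come from the block spanned by $|010\rangle$ and $(|100\rangle+|001\rangle)/\sqrt2$, and from the particle-hole conjugate block. The diagonal entries are $0$ and $V'/2$, and the coupling is $-\sqrt2J$. The lowest eigenvalue is therefore at least $-4J^2/V'$, which gives

$$H_J+V'N_b\ge-4NJ^2/V'.$$

Taking $V'=V/2$, we find $\langle H_{\rm eBHM}\rangle\ge-8NJ^2/V+(V/2)\langle N_b\rangle$. Equation (8) follows and holds at all times by energy conservation. ∎

## III. Lower bounds on the loss

Both proofs use the commutator $Y=[h,m]$. It contains only the blocks of $h$ that couple ground and Rydberg levels, so $\|Y\|\le\Omega/2$. For two atoms labeled $a$ and $c$,

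$$[h_a+h_c,m_am_c]=Y_am_c+m_aY_c.\tag{S4}$$

### A. A single pulse

Let $\phi(t)$ be the state of an isolated atom, with Rydberg population $p_1$. Let $\Phi(t)$ be the state of the pair, with populations $p_a$ and $p_c$ and mean $p_2$. We define

$$F=\langle\phi\otimes\phi|(1-m_am_c)|\Phi\rangle,$$

which changes from $1$ to $e^{-i\varphi}$ during the pulse. The projector annihilates the interaction, so

$$\dot F=-i\langle\phi\otimes\phi|Y_am_c+m_aY_c|\Phi\rangle.$$

Since $m_c$ is a projector commuting with $Y_a$, and likewise for the second term,

$$|\dot F|\le\frac\Omega2\sqrt{p_1}\left(\sqrt{p_a}+\sqrt{p_c}\right)\le\Omega\sqrt{p_1p_2}.$$

Integration and the Cauchy-Schwarz inequality give Eq. (10).

Under perfect blockade, the Hamiltonian is projected with $1-m_am_c$, and the expression for $\dot F$ is unchanged. Now $m_am_c\Phi=0$, so $Y_am_c\Phi$ is doubly excited. Its overlap with $\phi\otimes\phi$ is at most $(\Omega/2)p_1\sqrt{p_c}$. Using $p_a+p_c\le1$, we obtain $|\dot F|\le\Omega p_1/\sqrt2$, which integrates to the second claim. ∎

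### B. Force balance in the chain

For each site $j$ and direction $s=\pm1$, consider the six sites $j-s,j,\dots,j+4s$. Let $S_{js}$ move the atom from $j$ to $j+s$, together with its internal state, according to the occupation pattern

$$0\,1\,0\,1\,0\,1\;\longrightarrow\;0\,0\,1\,1\,0\,1.$$

It annihilates all other patterns. We call the moving atom $a$ and its new neighbor $c$, and denote the projectors on the two patterns by $\Pi^{\rm in}_{js}$ and $\Pi^{\rm out}_{js}$. Our test operator is

$$K=\sum_{j,s}K_{js},\qquad K_{js}=(1-m_am_c)S_{js}.$$

Every interaction term commutes with $K_{js}$. Atoms $a$ and $c$ have no neighbors before the move. Afterwards they neighbor only each other, and their doubly excited states are projected out. The sum $\sum_ih_i$ commutes with $S_{js}$ because the drive is global. Equation (S4) therefore gives

$$|\langle[H-H_J,K_{js}]\rangle|\le\frac\Omega2\sum_{x=a,c}\|m_x\Pi^{\rm in}_{js}\psi\|\,\|m_x\Pi^{\rm out}_{js}\psi\|.$$

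We now sum over $j$ and $s$, using $yz\le y^2/4+z^2$ and two counting facts:

- In an "in" pattern, $a$ and $c$ are isolated. A given isolated atom appears at most four times, in two roles and two directions.
- In an "out" pattern, $a$ and $c$ form an isolated pair. A given pair appears at most once, because the surroundings $00[11]01$ and $10[11]00$ exclude each other.

No atom is both isolated and paired. Hence, for every state,

$$|\langle[H-H_J,K]\rangle|\le\frac\Omega2\langle N_r\rangle.\tag{S5}$$

The same counting gives $\sum\Pi^{\rm in}_{js}\le2N$ and $\sum\Pi^{\rm out}_{js}\le N_b$. By the Cauchy-Schwarz inequality,

$$|\langle K\rangle|\le\sqrt{2N\langle N_b\rangle}.\tag{S6}$$

### C. Tunneling contribution

The commutator $C_{js}=[H_J,K_{js}]$ involves seven bonds. It acts on eight consecutive sites and satisfies $\|C_{js}\|\le14J$. Let $\Pi$ project on states in which these eight sites alternate between empty and occupied, with all their atoms in ground levels.

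The output of $K_{js}$ contains a pair, so $\Pi K_{js}=0$. Starting from an alternating pattern, only the reverse hop restores alternation after $K_{js}$ has acted. Thus

$$\Pi C_{js}\Pi=-J\,\Pi\,n_j.$$

With $q_{js}=\langle1-\Pi\rangle$, we have $|\langle C_{js}-\Pi C_{js}\Pi\rangle|\le28J\sqrt{q_{js}}$. Since $q_{js}\le\sqrt{q_{js}}$,

$$-{\rm Re}\langle C_{js}\rangle\ge J\left(\langle n_j\rangle-29\sqrt{q_{js}}\right).$$

The operator $1-\Pi$ is bounded by the sum of seven operators $e_i$ and eight projectors $m_i$. Each eight-site window occurs for two pairs $(j,s)$, and $\sum_ie_i=2N_b$. It follows that $\sum q_{js}\le28\langle N_b+N_r\rangle$. There are $4N$ terms and $29\sqrt{112}<308$, so the Cauchy-Schwarz inequality gives

$$-{\rm Re}\langle[H_J,K]\rangle\ge2JN\left(1-154\sqrt{\langle N_b+N_r\rangle/N}\right).\tag{S7}$$

Finally, we integrate $d\langle K\rangle/dt=i\langle[H,K]\rangle$ and set $p=\overline{\langle N_r\rangle}/N$. Equations (S5)–(S7) and the concavity of the square root yield

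$$\frac\Omega2\,pt\ge2Jt\left(1-154\sqrt{\rho_*+p}\right)-2\sqrt{2\rho_*}.$$

If $p>4J/\Omega$, Eq. (13) holds immediately. Otherwise, we replace $p$ by $4J/\Omega$ under the root. In both cases, $\gamma\ge\Gamma p$ completes the proof. ∎
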